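# A short proof of the channels of energy estimate around multisolitons in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the exterior energy estimate for the radial energy-critical wave equation, linearized around a multisoliton, in every even dimension $N\ge6$. The estimate is due to Collot, Duyckaerts, Kenig and Merle for $N=6,8$, and to Contreras Hip for all even $N\ge 8$. One argument treats both components of the data and any number of solitons. It uses no Strichartz estimates, no estimates outside shifted cones, no projections onto generalized eigenfunctions and no induction on the solitons. It also lowers the known logarithmic loss to its square root, which is optimal.

## 1. Introduction

### The theorem

Throughout, $N\ge 6$ is even and functions are real and radial. We write $r=|x|$, $\Box=\partial_t^2-\Delta$, $\langle y\rangle=(1+y^2)^{1/2}$ and $\mathcal H=\dot H^1\times L^2(\mathbb R^N)$. Norms on $\mathbb R^N$ use the measure $r^{N-1}dr$. Let
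$$W=\Big(1+\frac{r^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad V=-\frac{N+2}{N-2}W^{\frac4{N-2}},\qquad \phi=\Lambda W=\frac{N-2}2W+rW'.$$
We use only the following properties of $V,\phi\in C^2(0,\infty)$:
$$\begin{gathered}\Delta\phi=V\phi,\qquad |V|+|V'|+r|V''|\lesssim\langle r\rangle^{-4},\\ |\phi|+\langle r\rangle|\phi'|\lesssim\langle r\rangle^{2-N},\qquad r^{N-2}\phi\not\to0\ \text{ as } r\to\infty.\end{gathered}\tag{H}$$

Given scales $\lambda_1>\dots>\lambda_J>0$, put
$$V_j=\lambda_j^{-2}V(r/\lambda_j),\qquad V_\lambda=\sum_jV_j,\qquad \phi_j=\lambda_j^{1-N/2}\phi(r/\lambda_j),\qquad \gamma=\max_{j<J}\frac{\lambda_{j+1}}{\lambda_j},$$
with $\gamma=0$ if $J=1$. We study
$$(\Box+V_\lambda)u=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in\mathcal H,\tag{1.1}$$
and its exterior energy
$$E_{\rm out}=E^++E^-,\qquad E^\pm=\lim_{t\to\pm\infty}\|\nabla_{t,x}u(t)\|^2_{L^2(r>|t|)}.$$
It is standard that these limits exist; Section 7 recalls why.

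Let $\Pi_0$ and $\Pi_1$ be the orthogonal projections onto the orthogonal complement of $\operatorname{span}(\phi_1,\dots,\phi_J)$ in $\dot H^1$ and in $L^2$, respectively. Define
$$\|f\|_{Y_\lambda}=\sup_{R>0}\frac{\|f\|_{L^2(R<r<2R)}}{\min_j\langle\log(R/\lambda_j)\rangle^{1/2}}.$$

**Theorem.** *Assume (H). Let $\theta=2$ if $N\ge8$, and $\theta=1$ if $N=6$. There is a constant $C$, depending only on $N,V,\phi$, such that for all $J$, all $\lambda$ and all solutions of (1.1),*
$$\left.\begin{array}{ll}\|\Pi_0u_0\|_{\dot H^1}+\|\Pi_1u_1\|_{Y_\lambda}&\text{if }N\equiv0\bmod 4\\[3pt] \|\Pi_1u_1\|_{L^2}+\|\nabla\Pi_0u_0\|_{Y_\lambda}&\text{if }N\equiv2\bmod 4\end{array}\right\}\le C\Big(\sqrt{E_{\rm out}}+\gamma^\theta\|(u_0,u_1)\|_{\mathcal H}\Big).$$

For the ground state $W$, the constant depends only on the dimension. For $J=1$ there is no error term.

### Previous results

Côte, Kenig and Schlag [4] computed the exterior energy of radial free waves. They showed that in even dimensions it controls only one component of the data. Duyckaerts, Kenig and Merle proved the estimates around a soliton [5] and a multisoliton [6] in odd dimensions, where there is no loss.

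Collot, Duyckaerts, Kenig and Merle [1] treated $N=6,8$. They used a weaker norm $Z_\lambda$, defined like $Y_\lambda$ but with the power $1$ in place of $1/2$, and showed that some loss is necessary. Contreras Hip [3, Theorems 1.1 and 1.2] extended their method and result to all even $N\ge8$. I know of no other proof.

The statements in [3] contain misprints. We read them as follows, in agreement with [1] and with the proofs in [3].

* The $Z$ norm is the scale-invariant one, with a logarithmic weight. Its index is $-N/2$; the printed index $-3$ is the value for $N=6$. With an extra negative power of $R$, or without the logarithm, the estimate is false already for $J=1$ (Section 7).
* For $N\equiv 0\bmod 4$, the component $u_0$ is measured in $\dot H^1$. The projections remove all $J$ zero modes.
* The separation parameter is printed as $\max_j\lambda_j^2/\lambda_{j+1}^2>1$, which would make the estimate trivial. The proofs take it small, so it means $\gamma$ or $\gamma^2$. Our theorem covers both.

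Since $\|f\|_{Z_\lambda}\le\|f\|_{Y_\lambda}$, the Theorem contains both main theorems of [3]. Hypothesis (H) also covers the application that motivates [3], namely $k$-equivariant wave maps with $k\ge2$. There $N=2k+2$, $\phi=(1+r^{2k})^{-1}$ and $V=-8k^2r^{2k-2}\phi^2$.

### What is new

The main contribution is the proof. The proof in [3] constructs two chains of generalized eigenfunctions, whose length grows with $N$. It then proves a uniform estimate outside all cones $r>R+|t|$ by a four-case compactness argument, using Strichartz estimates and the free estimates for such cones (see [7, 9]). A separate argument, with time averages, elliptic estimates and a change of dimension, recovers the second component. Two inductions on the solitons finish the proof.

We replace this by a pointwise bound (Section 2) and two observations.

1. In the variable $\log r$, the free exterior energy of the bad component is exactly a nonlocal Dirichlet form. It therefore controls that component once we know its size on one annulus (Section 3).
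2. A solution that does not radiate is a polynomial in $t$, because its high time derivatives satisfy a contractive integral inequality. A Wronskian then shows that it equals $(\alpha+\beta t)\phi$ (Section 4).

One application of the Arzelà–Ascoli theorem joins these facts (Section 5), and Section 6 removes the orthogonality conditions.

The proof also gives more than [1, 3]: the optimal power $1/2$ of the logarithm, and a two-sided description of $E_{\rm out}$ (Propositions 7 and 9). Its constants are independent of $J$, whereas the earlier proofs fix $J$.

**Borrowed ideas.** The scheme of compactness plus rigidity comes from [5, 6]. A dyadic decomposition like that of Lemma 1 is used in [1], and our slow weights imitate Tao's frequency envelopes [11]. Radiation fields go back to Friedlander [8]. Lemma 3 is the formula of [4] moved to physical space; we reprove it. Nonradiative solutions are studied along characteristics in [10] for $N=3$, and the improved decay of their time derivatives is used in [2].

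The only facts we use without proof are textbook ones, such as the energy inequality, finite speed of propagation, Hardy's inequality and the leading asymptotics of Bessel functions.

## 2. A pointwise bound and the radiation fields

Implicit constants do not depend on $J$, $\lambda$ or the solution. The left side of the Theorem is at most $2\|(u_0,u_1)\|_{\mathcal H}$, so we may assume that $\gamma$ is smaller than any fixed constant. From now on $\gamma\le1/2$. Put
$$\Omega=\{(t,r):r>|t|\},\qquad d(r,s)=\min(r/s,s/r),\qquad d_j(r)=d(r,\lambda_j).$$
Then $d(r,s)\,d(s,\mu)\le d(r,\mu)$, and
$$\sum_jd_j^{1/4}\lesssim1,\qquad r^2|V_j|\lesssim d_j^2,\qquad |V_\lambda|\lesssim r^{-2}.\tag{2.1}$$

Call a function $\omega\ge0$ on $(0,\infty)$ *slow* if $\omega(r)\le d(r,s)^{-1/4}\omega(s)$ for all $r,s$. Nonnegative linear combinations of $1$ and the functions $d_j^{\pm1/4}$ are slow.

In this section $(u,u_t)\in C(\mathbb R;\mathcal H)$ solves
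$$(\Box+P)u=F,\qquad P\in\{0,V_\lambda\},\qquad F\in L^1_{\rm loc}(\mathbb R;L^2).$$
This problem is globally well posed, since multiplication by $P$ maps $\dot H^1$ to $L^2$ by Hardy's inequality. We write
$$w=r^{\frac{N-1}2}u,\qquad A(R)=\|(u_0',u_1)\|_{L^2(R<r<2R)}.$$

**Lemma 1.** *Let $\omega$ be slow. Suppose that $A\le\omega$ on $(0,\infty)$ and $r^{N/2+1}|F|\le\omega(r)$ in $\Omega$. Then $|w|\lesssim r^{1/2}\omega(r)$ in $\Omega$.*

*Proof.* By Cauchy–Schwarz on dyadic intervals,
$$|u_0(r)|\le\int_r^\infty|u_0'|\lesssim\sum_{k\ge0}(2^kr)^{1-N/2}\omega(2^kr)\lesssim r^{1-N/2}\omega(r).$$
Take a smooth partition of unity $\chi_R=\chi(r/R)$, $R\in2^{\mathbb Z}$, with $\operatorname{supp}\chi\subset[1/2,2]$. Let $u^R$ be the solution with data $\chi_R(u_0,u_1)$ and source $\chi_R1_\Omega F$. The norm of these data in $\mathcal H$ and the norm of this source in $L^1L^2$ are $\lesssim\omega(R)$.

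By finite speed of propagation, $u=\sum_Ru^R$ in $\Omega$, the sum being locally finite, and $u^R$ is supported in $R/2-|t|\le r\le2R+|t|$. On the part of this support that lies in $\Omega$ we have $r\ge\max(R/4,|t|)$.

Let $\mathcal E(t)=\|\nabla_{t,x}u^R(t)\|_{L^2(r>|t|)}$. In $\Omega$,
$$r^{\frac{N-1}2}|u^R(t,r)|\le r^{\frac{N-1}2}\int_r^{r+2R}|\partial_ru^R|\le(2R)^{1/2}\mathcal E(t).\tag{2.2}$$
Hence $\|Pu^R(t)\|_{L^2(r>|t|)}\lesssim R(R+|t|)^{-2}\mathcal E(t)$. The energy inequality outside the cone gives
$$\mathcal E(t)\lesssim\omega(R)+\Big|\int_0^t\frac{R}{(R+|\tau|)^2}\,\mathcal E(\tau)\,d\tau\Big|,$$
so $\mathcal E(t)\lesssim\omega(R)$ for all $t$ by Gronwall's lemma. Summing (2.2), we get $|w|\lesssim\sum_{R\le4r}R^{1/2}\omega(R)\lesssim r^{1/2}\omega(r)$. ∎

Keep the hypotheses of Lemma 1. When $F=0$ they always hold with a constant $\omega$. We have
$$w_{tt}-w_{rr}=-H,\qquad H=qw-r^{\frac{N-1}2}F,\qquad q=\frac{(N-1)(N-3)}{4r^2}+P,$$
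and $|H|\lesssim r^{-3/2}\omega(r)$ in $\Omega$. Since $\omega$ is slow,
$$I_\pm(t,r):=\int_0^\infty H(t\pm\tau,r+\tau)\,d\tau=O\big(r^{-1/2}\omega(r)\big)\quad\text{in }\Omega.$$
The equation says that $w_t\mp w_r\mp I_\pm$ is constant along the lines $r\mp t=\text{const}$. So there are functions $G_\pm$ on $(0,\infty)$, the *radiation fields*, such that for every $t$ and almost every $r>|t|$,
$$(w_t\mp w_r)(t,r)=G_\pm(r\mp t)\pm I_\pm(t,r).\tag{2.3}$$
As $|w|/r\lesssim r^{-1/2}\omega(r)$, this gives
$$r^{\frac{N-1}2}(u_t\mp u_r)(t,r)=G_\pm(r\mp t)+O\big(r^{-1/2}\omega(r)\big).\tag{2.4}$$

The error tends to $0$ as $r\to\infty$. Thus $G_\pm(s)$ is the limit in $L^2_{\rm loc}(ds)$, as $t\to\pm\infty$, of the left side at $r=s+|t|$. In particular $G_\pm$ is determined by the function $u$ alone and is linear in $u$. Put
$$\mathcal R(u)=\frac12\int_0^\infty(G_+^2+G_-^2)\,ds.$$
Then $\sqrt{\mathcal R}$ is a seminorm. Since $(u_t\mp u_r)^2\le2|\nabla_{t,x}u|^2$, we have
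$$\mathcal R(u)\le E_{\rm out}(u)\qquad\text{when }F=0.\tag{2.5}$$

**Lemma 2.** *If $u$ has zero data and $r^{N/2+1}|F|\le\sum_jc_jd_j(r)$ in $\Omega$, with $c_j\ge 0$, then $\mathcal R(u)\lesssim\sum_jc_j^2$.*

*Proof.* Take $\omega=\sum_jc_jd_j^{1/4}$. At $t=0$, (2.4) gives $|G_\pm(s)|\lesssim s^{-1/2}\omega(s)$. By Cauchy–Schwarz and (2.1), $\omega^2\lesssim\sum_jc_j^2d_j^{1/4}$. Now integrate against $ds/s$. ∎

## 3. Free waves in the variable $\log r$

For $(u_0,u_1)\in\mathcal H$ and $r=e^y$, set
$$a(y)=r^{N/2}u_0'(r),\qquad b(y)=r^{N/2}u_1(r).$$
These formulas identify the radial spaces $\dot H^1$ and $L^2$ isometrically with $L^2(\mathbb R)$. Let
$$\sigma=(-1)^{N/2},\qquad\kappa(y)=\frac1{2\pi\cosh(y/2)},$$
and recall that $\int\kappa(y)e^{-iy\xi}dy=1/\cosh(\pi\xi)$. With norms and products in $L^2(\mathbb R)$, define
$$Q=Q(u_0,u_1)=\big(\|a\|^2+\sigma\langle\kappa*a,a\rangle\big)+\big(\|b\|^2-\sigma\langle\kappa*b,b\rangle\big).$$

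**Lemma 3** (after [4]). *The free wave $v$ with data $(u_0,u_1)$ satisfies $E^\pm(v)=\frac12\int_0^\infty G_\pm^2\,ds$ and $\mathcal R(v)=Q$.*

*Proof.* All these quadratic forms are bounded on $\mathcal H$, by (2.5) and conservation of energy. Using the unitary Fourier transform, we may therefore assume that
$$\alpha(\rho)=\rho^{\frac{N+1}2}\hat u_0(\rho),\qquad\beta(\rho)=\rho^{\frac{N-1}2}\hat u_1(\rho)$$
belong to $C_c^\infty(0,\infty)$. With $\nu=N/2-1$, Fourier inversion and the identity $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$ give
$$\begin{aligned}r^{\frac{N-1}2}v_t&=\int\sqrt{r\rho}\,J_\nu(r\rho)\,(\beta\cos t\rho-\alpha\sin t\rho)\,d\rho,\\ -r^{\frac{N-1}2}v_r&=\int\sqrt{r\rho}\,J_{\nu+1}(r\rho)\,(\alpha\cos t\rho+\beta\sin t\rho)\,d\rho.\end{aligned}$$
Let $\zeta=(N-1)\pi/4$. Up to errors $O(1/z)$, the functions $\sqrt{\pi z/2}\,J_\nu(z)$ and $\sqrt{\pi z/2}\,J_{\nu+1}(z)$ equal $\cos(z-\zeta)$ and $\sin(z-\zeta)$. So for these fixed data, uniformly in $t$,
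$$r^{\frac{N-1}2}(v_t\mp v_r)=G_\pm(r\mp t)+O(1/r),$$
where
$$G_\pm(s)=\sqrt{2/\pi}\int\big[\beta\cos(s\rho-\zeta)\pm\alpha\sin(s\rho-\zeta)\big]d\rho.$$
These are Schwartz functions, and the formula for $E^\pm$ follows.

The cross terms between $\alpha$ and $\beta$ cancel in $G_+^2+G_-^2$. The function $\Phi(s)=\int\beta e^{is\rho}d\rho$ satisfies
$$\int_0^\infty|\Phi|^2ds=\pi\int\beta^2d\rho,\qquad\int_0^\infty\Phi^2ds=i\iint\frac{\beta(\rho)\beta(\rho')}{\rho+\rho'}\,d\rho\,d\rho'.$$
The first identity is Plancherel's. For the second, insert $e^{-\delta s}$ and let $\delta\downarrow0$. Now use $2(\operatorname{Re}e^{-i\zeta}\Phi)^2=|\Phi|^2+\operatorname{Re}(e^{-2i\zeta}\Phi^2)$ and $\sin2\zeta=-\sigma$. The contribution of $\beta$ to $\mathcal R(v)$ is
$$\int\beta^2d\rho-\frac\sigma\pi\iint\frac{\beta(\rho)\beta(\rho')}{\rho+\rho'}\,d\rho\,d\rho'=\|\tilde b\|^2-\sigma\langle\kappa*\tilde b,\tilde b\rangle,$$
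where $\tilde b(y)=e^{-y/2}\beta(e^{-y})$. Taking imaginary instead of real parts, we find that $\alpha$ contributes $\|\tilde a\|^2+\sigma\langle\kappa*\tilde a,\tilde a\rangle$, where $\tilde a(y)=e^{-y/2}\alpha(e^{-y})$.

The maps $a\mapsto\tilde a$ and $b\mapsto\tilde b$ are linear isometries of $L^2(\mathbb R)$, by Plancherel. They commute with translations, by the scaling law of the Fourier transform. Hence they commute with convolution by $\kappa$, and we may drop the tildes. ∎

Define the weighted size of the data at the $j$-th soliton by
$$M_j^2=\int_0^\infty d_j^{1/2}\big((u_0')^2+u_1^2\big)r^{N-1}dr.$$

**Lemma 4.** *For all data in $\mathcal H$:*

1. *$\|u_0\|_{\dot H^1}^2\le Q$ if $N\equiv0\bmod4$, and $\|u_1\|_{L^2}^2\le Q$ if $N\equiv2\bmod4$.*
2. *$A(R)\lesssim A(\mu)+\langle\log(R/\mu)\rangle^{1/2}\sqrt Q$ for all $R,\mu>0$.*
3. *$\sum_jM_j^2\lesssim Q+\sum_jA(\lambda_j)^2$.*

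*Proof.* The Fourier transform of $\kappa$ shows that $0\le\langle\kappa*g,g\rangle\le\|g\|^2$, which gives (1). Put $f=(a,b)$. Since $\int\kappa=1$, we also get
$$\frac12\iint\kappa(y-y')|f(y)-f(y')|^2dy\,dy'=\|f\|^2-\langle\kappa*f,f\rangle\le Q.\tag{3.1}$$
Let $B_\mu=(\log\mu,\log2\mu)$, so that $A(\mu)=\|f\|_{L^2(B_\mu)}$. The triangle inequality in $L^2(B_{2\mu}\times B_\mu)$ gives
$$|A(2\mu)-A(\mu)|^2\lesssim\iint_{B_{2\mu}\times B_\mu}\kappa(y-y')|f(y)-f(y')|^2dy\,dy'.$$
Hence $\sum_{n\in\mathbb Z}|A(2^{n+1}\mu)-A(2^n\mu)|^2\lesssim Q$. By Cauchy–Schwarz, $A(2^n\mu)\le A(\mu)+C\sqrt{|n|Q}$. Two consecutive intervals $[2^n\mu,2^{n+1}\mu]$ cover $[R,2R]$, so (2) follows.

Since $\kappa(y)\simeq e^{-|y|/2}$,
$$M_j^2\lesssim\int_{B_{\lambda_j}}\!\int_{\mathbb R}\kappa(y-y')|f(y)|^2dy\,dy'\le2\int_{B_{\lambda_j}}\!\int_{\mathbb R}\kappa(y-y')|f(y)-f(y')|^2dy\,dy'+2A(\lambda_j)^2.$$
The intervals $B_{\lambda_j}$ are disjoint, so summing and using (3.1) gives (3). ∎

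## 4. Solutions that do not radiate

In this section there is one soliton, at scale $1$. Put
$$q=\frac{(N-1)(N-3)}{4r^2}+V,\qquad\psi=r^{\frac{N-1}2}\phi,\qquad p_k(r)=r^{-k}\big(r^{1/4}+r^{3/4}\big).$$
Then $\psi''=q\psi$, and $|q|\le C_0r^{-2}$ for some $C_0$.

**Lemma 5.** *Let $w\in C^1(\Omega)$ satisfy $|w|\le Cp_0(r)$ and, for both signs,*
$$(w_t\mp w_r)(t,r)=\pm\int_0^\infty(qw)(t\pm\tau,r+\tau)\,d\tau.\tag{4.1}$$
*Then $w=(\alpha+\beta t)\psi$ for some constants $\alpha,\beta$.*

*Proof.* Implicit constants in this proof may depend on $w$ and $k$.

*Step 1: $w$ is a polynomial in $t$.* Adding the two identities gives $w_t=Tw$, where
$$Tz(t,r)=\frac12\int_0^\infty q(r+\tau)\big[z(t+\tau,r+\tau)-z(t-\tau,r+\tau)\big]d\tau.$$
Let $X_k$ be the space of continuous functions on $\Omega$ with $\|z\|_k=\sup_\Omega|z|/p_k<\infty$. We have
$$\int_r^\infty p_{k+1}\le\frac{p_k(r)}{k-3/4}\qquad(k\ge1),$$
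so $T$ maps $X_{k-1}$ into $X_k$. By induction, differentiating under the integral sign, $z_k=\partial_t^kw$ exists, lies in $X_k$, and equals $Tz_{k-1}$ for every $k\ge1$.

By the mean value theorem, the bracket in $Tz_{k-1}$ has size at most $2\tau\|z_k\|_k\,p_k(r+\tau)$. Therefore
$$|z_k(t,r)|\le C_0\|z_k\|_k\int_r^\infty p_{k+1}\le\frac{C_0}{k-3/4}\,\|z_k\|_k\,p_k(r).$$
For $k>C_0+1$ this forces $z_k=0$.

*Step 2: the degree is at most one.* Suppose $w\ne0$, and write $w=\sum_{k=0}^\ell h_k(r)t^k/k!$ with $h_\ell\not\equiv0$. Put $h_k=0$ for $k>\ell$. Since $h_k=z_k(0,\cdot)$, we have $|h_k|\lesssim p_k$.

By (4.1), $w_{tt}-w_{rr}+qw=0$ in distributions. So $h_k''=qh_k+h_{k+2}$, which shows that $h_k\in C^2$ and $|h_k''|\lesssim p_{k+2}$. Taylor's formula on $[r,2r]$ then gives $|h_k'|\lesssim p_{k+1}$. The Wronskians $D_k=h_k'\psi-h_k\psi'$ thus satisfy
$$D_k'=h_{k+2}\psi,\qquad|D_k|\lesssim p_{k+1}(r)\,r^{\frac{N-1}2}\langle r\rangle^{2-N}.$$
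In particular they all tend to $0$ at infinity. Hence $D_k\equiv0$ for $k\ge\ell-1$, and for these $k$ the function $h_k$ is a multiple of $\psi$. It remains to exclude $\ell\ge2$.

Write $h_\ell=c\psi$ with $c\neq0$. At infinity $h_\ell=O(r^{3/4-\ell})$, while $r^{(N-3)/2}\psi\not\to0$. So $\ell<N/2$. If $\ell\ge2$, then $D_{\ell-2}=O(r^{3/4+N/2-\ell})$ tends to $0$ at the origin too. This gives
$$0=\int_0^\infty D_{\ell-2}'\,dr=c\int_0^\infty\psi^2dr,$$
a contradiction. ∎

## 5. The estimate for orthogonal data

For a solution of (1.1), define
$$m_j=A(\lambda_j)+\sup_\Omega\,d_j(r)\,r^{-1/2}|w(t,r)|,\qquad\Gamma_j^2=\int_0^\infty d_j^{1/2}(G_+^2+G_-^2)\,ds.$$
Lemma 1 applies with $\omega=2M_jd_j^{-1/4}$, and gives
$$|w|\lesssim M_j\,r^{1/2}d_j^{-1/4}\ \text{ in }\Omega,\qquad m_j\lesssim M_j.\tag{5.1}$$
Let $v$ be the free wave with the same data. Then $\Box(u-v)=-V_\lambda u$, and $r^{N/2+1}|V_\lambda u|\lesssim\sum_jm_jd_j$ in $\Omega$ by (2.1). Lemmas 2 and 3 give
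$$\big|\sqrt{\mathcal R(u)}-\sqrt Q\,\big|^2\le\mathcal R(u-v)\lesssim\sum_jm_j^2.\tag{5.2}$$

Call the data *orthogonal* if $u_0=\Pi_0u_0$ and $u_1=\Pi_1u_1$.

**Lemma 6.** *For each $\varepsilon>0$ there is $K\ge2$, independent of $J$ and $\lambda$, with the following property. If $\gamma\le1/K$ and the data are orthogonal, then $m_j\le\varepsilon M_j+K\Gamma_j$ for all $j$.*

*Proof.* Otherwise there is a counterexample $u^n$ for each $K=n$, with its own scales and its own index $j$. The statement is invariant under the $\mathcal H$ scaling and is homogeneous in $u$. So we may arrange that, for $u^n$,
$$\lambda_j=1,\qquad m_j=1,\qquad M_j\le1/\varepsilon,\qquad\Gamma_j\le1/n,\qquad\gamma\le1/n.$$
This has three consequences.

* By (5.1), $|w^n|\lesssim\varepsilon^{-1}p_0(r)$ in $\Omega$.
* The potentials $q^n$ are uniformly $O(r^{-2})$ and converge pointwise to the potential $q$ of Section 4. Indeed, $r^2|q^n-q|\lesssim\sum_{i\ne j}d_i^2\lesssim\gamma^2d(r,1)^{-2}$.
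* $G_\pm^n\to0$ in $L^2_{\rm loc}(0,\infty)$, and by Cauchy–Schwarz also in $L^1(0,S)$ for every $S$.

Put
$$\tilde w^n=w^n+\frac12\int_0^{r-t}G_+^n-\frac12\int_0^{r+t}G_-^n.$$
By (2.3), $(\partial_t\mp\partial_r)\tilde w^n=\pm I_\pm^n=O(\varepsilon^{-1}p_1(r))$. On each convex set $\Omega_\delta=\Omega\cap\{\delta<r<1/\delta\}$, the functions $\tilde w^n$ are therefore uniformly bounded and uniformly Lipschitz, and $\tilde w^n-w^n\to0$ uniformly.

By Arzelà–Ascoli, a subsequence of $w^n$ converges uniformly on every $\Omega_\delta$ to a continuous $w$ with $|w|\lesssim\varepsilon^{-1}p_0$. By dominated convergence, $I_\pm^n$ converges pointwise and locally boundedly to the integral in (4.1), which is a continuous function. So $w$ is $C^1$ and satisfies (4.1). Lemma 5 gives $w=(\alpha+\beta t)\psi$.

Identity (2.3) at $t=0$ now shows that
$$(\partial_ru_0^n,u_1^n)\to(\alpha\phi',\beta\phi)\quad\text{in }L^2_{\rm loc}(0,\infty).$$
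The orthogonality to $\phi$ passes to the limit. Indeed, the tails are uniformly small by Cauchy–Schwarz, because $M_j\le1/\varepsilon$ and
$$\int_0^\infty d(r,1)^{-1/2}\big((\phi')^2+\phi^2\big)r^{N-1}dr<\infty.$$
Hence $\alpha=\beta=0$.

It follows that $A^n(1)\to0$, and that $d(r,1)r^{-1/2}|w^n|\to0$ uniformly on each $\Omega_\delta$. On $\Omega\setminus\Omega_\delta$ this quantity is $O(\varepsilon^{-1}\delta^{3/4})$ by (5.1). So $m_j\to0$, contradicting $m_j=1$. ∎

**Proposition 7.** *There is $\gamma_*>0$, independent of $J$, such that for $\gamma\le\gamma_*$ and orthogonal data,*
$$X:=Q+\sum_jA(\lambda_j)^2\lesssim\mathcal R(u).$$

*Proof.* By (2.1), $\sum_j\Gamma_j^2\lesssim\mathcal R(u)$. Using (5.2), Lemma 6 and Lemma 4(3) in turn,
$$X\lesssim\mathcal R(u)+\sum_jm_j^2\lesssim K^2\mathcal R(u)+\varepsilon^2\sum_jM_j^2\lesssim K^2\mathcal R(u)+\varepsilon^2X.$$
The implicit constants do not depend on $\varepsilon$, and $X$ is finite. Fix $\varepsilon$ small and take $\gamma_*=1/K$. ∎

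## 6. Proof of the Theorem

It remains to show that the zero modes radiate little. Put
$$z_j=\lambda_j^{-1}\Big(t-\frac{t^3}6P_j\Big)\phi_j,\qquad P_j=\begin{cases}\sum_{i<j}V_i&\text{if }N\ge8,\\0&\text{if }N=6.\end{cases}$$
The initial data of $z_j$ are $(0,\phi_j/\lambda_j)$. The cubic term serves only to reach the exponent $\theta=2$.

**Lemma 8.** *For $z=\phi_j$ and for $z=z_j$,*
$$r^{N/2+1}|(\Box+V_\lambda)z|\lesssim\sum_{i\ne j}\gamma^{\theta|i-j|}(d_i+d_j)\quad\text{in }\Omega.$$

*Proof.* Rescale so that $\lambda_j=1$, and put $\delta_i=d(\lambda_i,1)\le\gamma^{|i-j|}$.

If $N=6$, then $(\Box+V_\lambda)z=\sum_{i\ne j}V_iz$ and $r^2|z|\lesssim d_j$ in $\Omega$. The claim follows from (2.1) and $d_i^2d_j\le\delta_id_i$.

Let $N\ge8$. By (H), $|V_i|\lesssim\delta_i^2$ for $i<j$, and $|V_i|\lesssim\delta_i^2r^{-4}$ for $i>j$. Since $r^{N/2+1}(1+r^{-4})|\phi|\lesssim d_j$, the claim holds for $z=\phi$.

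For $z_j$, write $P=P_j$ and $S=\sum_{i>j}V_i$. Direct calculation gives
$$(\Box+V_\lambda)z_j=tS\phi\Big(1-\frac{t^2}6P\Big)+\frac{t^3}6\big(\phi\,\Delta P+2P'\phi'-P^2\phi\big).$$
Multiply by $r^{N/2+1}$ and use $|t|<r$. As $r^2|P|\lesssim1$ and $r^{N/2-2}|\phi|\lesssim d_j$, the first term contributes $\lesssim\sum_{i>j}\delta_i^2d_j$. As $r^{N/2+2}(|\phi|+r|\phi'|)\lesssim1$, the second contributes at most a constant times
$$r^2|P''|+r|P'|+(rP)^2\lesssim\sum_{i<j}\delta_i^2d_i+\Big(\sum_{i<j}\delta_id_i\Big)^2\lesssim\sum_{i<j}\delta_i^2d_i.$$
Here we used (H), and then Cauchy–Schwarz with (2.1). ∎

*Proof of the Theorem.* As noted in Section 2, we may assume that $\gamma$ is small. Write
$$u_0=\Pi_0u_0+\sum_j\alpha_j\phi_j,\qquad u_1=\Pi_1u_1+\sum_j\beta_j\phi_j/\lambda_j,\qquad c_j=|\alpha_j|+|\beta_j|.$$
Consider the Gram matrices of $(\phi_j)$ in $\dot H^1$ and of $(\phi_j/\lambda_j)$ in $L^2$. Their diagonal entries are fixed positive constants. Since $r^{N/2}(|\phi_j'|+|\phi_j|/\lambda_j)\lesssim d_j$, their other entries have size $\lesssim\int d_id_j\,dr/r\lesssim\gamma^{|i-j|/2}$. For small $\gamma$ they are diagonally dominant, uniformly in $J$. Thus
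$$\|c\|_{\ell^2}\lesssim\|(u_0,u_1)\|_{\mathcal H}.$$

Let $u^\perp$ solve (1.1) with data $(\Pi_0u_0,\Pi_1u_1)$, and let $z=\sum_j(\alpha_j\phi_j+\beta_jz_j)$. Then $u-u^\perp-z$ has zero data. By Lemma 8, its source $F$ satisfies
$$r^{N/2+1}|F|\lesssim\sum_ic_i'd_i\ \text{ in }\Omega,\qquad c_i'=\sum_{j\ne i}\gamma^{\theta|i-j|}(c_i+c_j).$$
Young's inequality gives $\|c'\|_{\ell^2}\lesssim\gamma^\theta\|c\|_{\ell^2}$. The function $z$ contributes nothing to the radiation fields, because $r^{(N-1)/2}\nabla_{t,r}z\to0$ as $r\to\infty$ in $\Omega$. So Lemma 2 and (2.5) yield
$$\sqrt{\mathcal R(u^\perp)}\le\sqrt{E_{\rm out}(u)}+C\gamma^\theta\|(u_0,u_1)\|_{\mathcal H}.$$

Finally, apply Lemma 4 to the data of $u^\perp$, using part (1), and part (2) with $\mu$ the scale $\lambda_j$ that minimizes $|\log(R/\lambda_j)|$. The left side of the Theorem is then $\lesssim\sqrt{X(u^\perp)}$. By Proposition 7, this is $\lesssim\sqrt{\mathcal R(u^\perp)}$. ∎

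## 7. Complement: the converse and optimality

The results of this section are not needed for the Theorem.

**Proposition 9.** *If $\gamma\le1/2$, every solution of (1.1) satisfies*
$$E_{\rm out}=\mathcal R(u)\lesssim Q+\sum_jA(\lambda_j)^2.$$
*Hence $E_{\rm out}\simeq Q+\sum_jA(\lambda_j)^2$ for orthogonal data when $\gamma\le\gamma_*$.*

*Proof.* The inequality follows from (5.2), (5.1) and Lemma 4(3).

By Lemma 1, $r^{N/2-1}u$ is bounded in $\Omega$, so $1_\Omega V_\lambda u\in L^1L^2$. Duhamel's formula and finite speed of propagation give free waves $v^\pm$ such that $\|\nabla_{t,x}(u-v^\pm)(t)\|_{L^2(r>|t|)}\to0$ as $t\to\pm\infty$. So $E^\pm(u)$ exists and equals $E^\pm(v^\pm)$. By (2.4), $u$ and $v^\pm$ have the same field $G_\pm$. Lemma 3 now gives $E_{\rm out}=\mathcal R(u)$. The last assertion follows from Proposition 7. ∎

**Corollary 10.** *Let $J=1$ and $\lambda_1=1$. The Theorem fails if $\langle\log R\rangle^{1/2}$ is replaced by a weight that is $o(|\log R|^{1/2})$ as $R\to0$ or as $R\to\infty$.*

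*Proof.* Fix $\eta\in C_c^\infty(1,3)$ with $\eta=1$ near $2$, and let $L\in\mathbb R$ with $|L|$ large. Take $(a,b)=(0,\eta(y/L))$ if $N\equiv0\bmod4$, and $(a,b)=(\eta(y/L),0)$ otherwise. Then $A(1)=0$, and (3.1) is an equality. By Proposition 9,
$$E_{\rm out}\lesssim\iint\kappa(y-y')\,|\eta(y/L)-\eta(y'/L)|^2dy\,dy'\lesssim|L|^{-1}.$$
At $R=e^{2L}$ we have $A(R)^2=\log2$. The projection changes the nonzero component by $O(|L|^{1/2})$ times $\phi$, and $\|(\phi',\phi)\|_{L^2(R<r<2R)}=O(e^{-2|L|})$. So on this annulus the projected data have size $\gtrsim1\gtrsim|\log R|^{1/2}\sqrt{E_{\rm out}}$. Let $L\to-\infty$ or $L\to+\infty$. ∎

## References

1. C. Collot, T. Duyckaerts, C. Kenig, F. Merle, *On channels of energy for the radial linearised energy critical wave equation in the degenerate case*, Int. Math. Res. Not. (2023); arXiv:2211.16075.
2. C. Collot, T. Duyckaerts, C. Kenig, F. Merle, *On classification of non-radiative solutions for various energy-critical wave equations*, Adv. Math. 434 (2023); arXiv:2211.16085.
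3. A. A. Contreras Hip, *Channels of energy for the linearized energy critical wave equation in even dimensions $N\ge8$*, arXiv:2504.09127 (2025).
4. R. Côte, C. Kenig, W. Schlag, *Energy partition for the linear radial wave equation*, Math. Ann. 358 (2014); arXiv:1209.3678.
5. T. Duyckaerts, C. Kenig, F. Merle, *Exterior energy bounds for the critical wave equation close to the ground state*, Comm. Math. Phys. 379 (2020); arXiv:1912.07658.
6. T. Duyckaerts, C. Kenig, F. Merle, *Soliton resolution for the radial critical wave equation in all odd space dimensions*, Acta Math. 230 (2023); arXiv:1912.07664.
7. T. Duyckaerts, C. Kenig, Y. Martel, F. Merle, *Soliton resolution for critical co-rotational wave maps and radial cubic wave equation*, Comm. Math. Phys. 391 (2022); arXiv:2103.01293.
8. F. G. Friedlander, *On the radiation field of pulse solutions of the wave equation*, Proc. Roy. Soc. London Ser. A 269 (1962).
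9. L. Li, R. Shen, L. Wei, *Explicit formula of radiation fields of free waves with applications on channel of energy*, Anal. PDE 17 (2024), 723–748.
10. R. Shen, *Weakly non-radiative radial solutions to 3D energy subcritical wave equations*, arXiv:2005.11681.
11. T. Tao, *Global regularity of wave maps I. Small critical Sobolev norm in high dimension*, Int. Math. Res. Not. (2001).
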